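# Exact and rate-optimal tests of stochastic dominance with matched pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bootstrap tests of stochastic dominance that estimate a contact set apply to matched pairs, but their justification is asymptotic and their distance from the best attainable power has been unknown. For each order of dominance we construct a single test with three properties. First, its level is exact at every sample size, for all marginals and all copulas. Second, on the boundary of the null and under contiguous alternatives, it is asymptotically equivalent to the test that knows the contact set. For first-order dominance it is a rank test, asymptotically equivalent to the modified Wilcoxon-Mann-Whitney test. Third, any violation that a test designed for that violation detects with $N$ pairs is detected with $N\min\{N^{1/2},(1-\rho)^{-1/2}\}$ pairs, up to logarithms, where $\rho$ is the maximal correlation within pairs. We prove that no test improves on this rate by more than a logarithmic factor.

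*Keywords:* Contact set, Finite-sample inference, Matched pairs, Minimax testing, Stochastic dominance

*JEL:* C12, C14, C15

## 1. Introduction

Comparisons of incomes, returns and treatment outcomes often rest on a test of stochastic dominance, and the two outcomes being compared are often observed on the same unit. The tests of McFadden (1989), Schmid and Trede (1996) and Barrett and Donald (2003) are calibrated at equal distributions. Linton, Song and Whang (2010) gained power by estimating the contact set, on which the dominance inequalities bind. Donald and Hsu (2016) obtained a similar gain by recentering, and Fang and Santos (2019) supplied a general theory.

Beare and Clarke (2022) brought this approach to the one-sided Wilcoxon-Mann-Whitney (WMW) statistic, obtaining a rank test for matched pairs. Their article leaves two basic questions.

The first concerns validity. Their guarantees hold in the limit at a fixed distribution. They require conditions on the P-P curve and the copula, and in the interior of the null a positive floor on the critical value. Second-order dominance is left for future work. Can the power of contact set methods be had, at every order of dominance, with a guarantee that holds in every sample and for every joint distribution?

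The second concerns power. In their simulations the ranking of tests changes with the alternative and with the dependence within pairs, and they suggest consulting several tests. Can one test be nearly as good as the best test for each alternative?

This article answers both questions. The answer to the first is yes (Theorem 3.1). Our test rejects with probability at most $\alpha$ under the null, and exactly $\alpha$ when the marginals are equal, whatever the copula and the sample size. This costs no local asymptotic power.

The answer to the second depends on the maximal correlation $\rho$ within pairs. Suppose a test designed for the true alternative needs $N$ pairs. Theorems 3.1 and 3.2 show that, up to logarithms, a test that does not know the alternative needs in the worst case

$$N\min\bigl\{N^{1/2},\,(1-\rho)^{-1/2}\bigr\}$$

pairs, and that our test attains this rate without knowing $N$ or $\rho$. Thus one test is nearly best against all alternatives when dependence is moderate. When dependence is unrestricted no such test exists, and the optimal sample size is $N^{3/2}$.

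The construction turns the bootstrap into a sequence of bets. A bettor starts with wealth $\alpha$, bets that dominance fails, and rejects with probability equal to final wealth. Such bets cannot gain on average under the null. We take the stakes to be the gradient of a bootstrap rejection probability, and show that final wealth then reproduces the bootstrap decision. Errors in the bootstrap or in the estimated contact set can reduce power but cannot affect the level. The device of tracking a rejection probability is due, for a scalar mean, to Martinez-Taboada and Ramdas (2026).

Section 2 states the hypotheses and two benchmarks for power. Section 3 gives the test and the main results, and Section 4 relates them to earlier work. Section 5 concludes. All proofs are in Section 6.

## 2. Hypotheses and benchmarks

### 2.1. Distributional assumptions and sampling framework

Fix an order of dominance $s\in\{1,2,\dots\}$. Let $\mathcal X=\mathbb R$ if $s=1$, and $\mathcal X=[0,\infty)$ if $s\ge2$. The following assumption is maintained throughout.

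**Assumption 1.** The pairs $Z_i=(X_i^1,X_i^2)$, $i=1,\dots,n$, are iid with distribution $P$ on $\mathcal X^2$ and marginal cdfs $F_1,F_2$.

There is no continuity, moment or copula condition. Independent samples of equal size are a special case.

For $x,y\in\mathcal X$ put $\ell_x(y)=\mathbb 1(y\le x)$ if $s=1$. If $s\ge2$, put $\ell_x(y)=(1-y/x)_+^{s-1}$ for $x>0$ and $\ell_0(y)=\mathbb 1(y=0)$. These are the poverty measures of Foster, Greer and Thorbecke (1984). They take values in $[0,1]$, and are nondecreasing in $x$ and nonincreasing in $y$. Define

$$f_x(Z)=\ell_x(X^1)-\ell_x(X^2),\qquad \theta(x)=\mathrm Ef_x(Z).$$

The hypothesis that $F_1$ dominates $F_2$ at order $s$, and its negation, are

$$\mathrm H_0:\theta(x)\le0\text{ for all }x\in\mathcal X;\qquad \mathrm H_1:\theta(x)>0\text{ for some }x\in\mathcal X.$$

A test is a $[0,1]$-valued function of the data and of independent auxiliary draws, read as a probability of rejection. It has level $\alpha$ if its expectation is at most $\alpha$ at every $P$ satisfying $\mathrm H_0$. We fix $\alpha\in(0,1/2)$.

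### 2.2. The test that knows the contact set

Fix $p\in[1,2]$ and a probability measure $\mu$ on $\mathcal X$. Either $\mu$ is known and $\hat\mu=\mu$, or $\mu=F_2$ and $\hat\mu=\hat F_2$ is its empirical counterpart. With $\hat\theta(x)=n^{-1}\sum_if_x(Z_i)$, define

$$\hat T=\Bigl(\int\bigl(\sqrt n\,\hat\theta(x)\bigr)_+^p\,\mathrm d\hat\mu(x)\Bigr)^{1/p}.$$

If $s=p=1$, $\mu=F_2$ and $F_2$ is continuous, then $\hat T/\sqrt2$ is the one-sided WMW statistic. If $p=2$ and $\mu$ is known, then $\hat T^2$ is proportional to a Linton-Song-Whang statistic of order $s$.

The contact set is $B=\{x:\theta(x)=0\}$. The next assumption describes the boundary of the null. It is used only in statements about local power.

**Assumption 2.** $\mathrm H_0$ is true and $\int_B\mathrm Ef_x(Z)^2\,\mathrm d\mu(x)>0$.

Write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. Let $\mathbb G$ be the centered Gaussian element of $L^2(\mu)$ with the covariance of $x\mapsto f_x(Z)\mathbb 1_B(x)$, and let $T=\|\mathbb G_+\|_p$.

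**Lemma 2.1.** *Under Assumption 2, $\hat T$ converges in distribution to $T$. The cdf of $T$ is continuous on $(0,\infty)$, and there is a unique $c(P)>0$ with $\mathrm P(T>c(P))=\alpha$.*

Our first benchmark is the infeasible test $\mathbb 1(\hat T>c(P))$. It uses the true contact set and the true covariance. Contact set bootstrap procedures are designed to imitate it.

### 2.3. The test that knows the alternative

Fix a target power $\gamma\in(\alpha,1)$. For $P$ satisfying $\mathrm H_1$, let $N(P)$ be the smallest sample size at which some level $\alpha$ test has power at least $\gamma$ against $P$. The test may be designed with full knowledge of $P$. This is our second benchmark.

The maximal correlation $\rho(P)$ is the smallest $\rho\ge0$ such that

$$\mathrm{Cov}\bigl(g_1(X^1),g_2(X^2)\bigr)\le\rho\,\mathrm{sd}\bigl(g_1(X^1)\bigr)\,\mathrm{sd}\bigl(g_2(X^2)\bigr)$$

for all bounded measurable $g_1,g_2$. It is zero for independent samples. For continuous marginals with a Gaussian copula, it is the absolute value of the correlation parameter. For $N\ge2$ and $\rho\in[0,1]$ define

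$$\mathcal A(N,\rho)=\{P:\mathrm H_1\text{ holds},\ N(P)\le N,\ \rho(P)\le\rho\},\qquad K=K(N,\rho)=\min\{N^{1/2},(1-\rho)^{-1/2}\}.$$

## 3. Betting procedures

### 3.1. Construction of the test

For $n\ge3$ set

$$m=\max\{1,\lfloor n/(3\log n)\rfloor\},\qquad r=n-2m,\qquad\epsilon=n^{-1/10},\qquad\delta=\alpha n^{-1/10}.$$

Then $m\ge n/(6\log n)$ and $r\ge n/3\ge m$.

The first $m$ pairs supply a grid. We take $t_j=X_j^2$ for $j\le m$ if $\mu=F_2$, and otherwise draw $t_1,\dots,t_m$ independently from $\mu$. The next $m$ pairs form the *pilot sample*. The remaining pairs, relabeled $Z_1',\dots,Z_r'$, form the *main sample*. Let $\mathcal F_i$ be generated by the grid, the pilot sample and $Z_1',\dots,Z_i'$.

Wealth starts at $M_0=\alpha$ and evolves as

$$M_i=M_{i-1}+\sum_jb_{ij}f_{x_{ij}}(Z_i'),\qquad b_{ij}\ge0,\qquad\sum_jb_{ij}\le\min\{M_{i-1},1-M_{i-1}\}.\tag{1}$$

The finitely many stakes $b_{ij}$ and thresholds $x_{ij}$ are $\mathcal F_{i-1}$-measurable. The test is $\varphi_n=M_r$. The pilot sample selects one of two rules for the stakes.

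#### 3.1.1. A single threshold

Write $q_a(y)=y-ay^2$. Suppose that some $\lambda\in\{j/(12n):j=1,\dots,n\}$ and some $x\in\mathcal X$ satisfy

$$\sum_{\text{pilot}}q_3\bigl(\lambda f_x(Z_i)\bigr)>8\log n.\tag{2}$$

Then fix one such pair $(\hat\lambda,\hat x)$, and at every step stake $\hat\lambda M_{i-1}(1-M_{i-1})$ on the threshold $\hat x$. The search over $x$ can be confined to the pilot observations if $s=1$, and to the rationals if $s\ge2$. We take the first success in a fixed order.

#### 3.1.2. Tracking the bootstrap

If (2) never holds, we bet on the whole grid. Let $\xi(z)=(f_{t_j}(z))_{j\le m}$ and $S_i=r^{-1/2}\sum_{l\le i}\xi(Z_l')$. The estimated contact set is

$$J=\Bigl\{j\le m:\ \frac1m\sum_{\text{pilot}}f_{t_j}(Z_i)\ge-m^{-1/3}\Bigr\}.$$

Put $w(y)=1+\log(1+e^y)$ and $\chi(y)=1/(1+e^{-y})$. For $I\subseteq\{1,\dots,m\}$ and $v\in\mathbb R^m$, define a smoothed statistic and a smoothed rejection indicator by

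$$\tilde\phi_I(v)=\epsilon\Bigl(\frac1m\sum_{j\in I}w(v_j/\epsilon)^p+\frac{m-|I|}m\Bigr)^{1/p},\qquad\psi_{I,c}(v)=\chi\Bigl(\frac{\tilde\phi_I(v)-c}\epsilon\Bigr).$$

To form a bootstrap pair, draw a pilot pair at random and interchange its two members with probability $1/2$. Let $S_i^*$ be computed like $S_i$ from independent bootstrap pairs, and let $\mathrm E^*$ be expectation over these pairs. The critical value $\tilde c$ is the unique solution of

$$\mathrm E^*\psi_{J,\tilde c}(S_r^*)=\frac{\alpha-\delta}{1-2\delta}.\tag{3}$$

With $\psi=\psi_{J,\tilde c}$, the bootstrap probability of eventual rejection from position $v$ at step $i$ is

$$u_i(v)=\mathrm E^*\psi(v+S_r^*-S_i^*).\tag{4}$$

At step $i$ we stake $b_{ij}=(1-2\delta)r^{-1/2}\partial_ju_i(S_{i-1})$ on $t_j$. These stakes are nonnegative because $\psi$ is nondecreasing in each coordinate. If their sum exceeds the cap in (1), they are scaled down proportionally to meet it.

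If $s=1$ and $\mu=F_2$, both rules use only comparisons between observations, so $\varphi_n$ is a rank test.

### 3.2. Level and power

The second rule reproduces the smoothed bootstrap decision at every distribution, whether or not the null is true.

**Proposition 3.1.** *Let $M_r^{\mathrm b}$ be the final wealth when the rule of Section 3.1.2 is used regardless of (2). There is a universal constant $C$ such that, for every $n\ge3$ and every $P$,*

$$\mathrm E\bigl|M_r^{\mathrm b}-\psi_{J,\tilde c}(S_r)\bigr|\le C\alpha^{-1}n^{-1/10}.$$

**Theorem 3.1.** *For every order $s$, the test $\varphi_n$ has the following properties.*

*(i) For every $n\ge3$ and every $P$, we have $\mathrm E\varphi_n\le\alpha$ if $\mathrm H_0$ is true, $\mathrm E\varphi_n=\alpha$ if $F_1=F_2$, and $\mathrm E\varphi_n\ge\alpha$ if $F_2$ dominates $F_1$ at order $s$.*

*(ii) If $P$ satisfies Assumption 2, then*

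$$\mathrm E\bigl|\varphi_n-\mathbb 1(\hat T>c(P))\bigr|\to0,$$

*both under $P$ and under every sequence $P_n$ such that $P_n^n$ is contiguous to $P^n$.*

*(iii) If $\mathrm H_1$ is true, then $\mathrm E\varphi_n\to1$. Moreover, there is a constant $C$ depending only on $\alpha$ and $\gamma$ such that, for all $N\ge2$ and $\rho\in[0,1]$,*

$$n\ge CNK\log^3N\quad\Longrightarrow\quad\inf_{P\in\mathcal A(N,\rho)}\mathrm E\varphi_n\ge\gamma.$$

Part (i) holds for any stakes obeying (1). It is therefore unaffected by the choice of tuning parameters, or by replacing $\mathrm E^*$ with a finite Monte Carlo average.

Dependence on the order of the data can be removed. Let $\bar\varphi_n$ be the average of $\varphi_n$ over all orderings and auxiliary draws. It has the same expectation as $\varphi_n$, and it satisfies (ii) by Jensen's inequality. For fixed $\omega\in(0,1)$, rejecting when $\bar\varphi_n\ge1-\omega$ gives a nonrandomized test. By Markov's inequality its level is $\alpha/(1-\omega)$, and it too satisfies (ii).

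### 3.3. A matching lower bound

**Theorem 3.2.** *There are positive constants $c$, $C$ and $K_0$, depending only on $\alpha$ and $\gamma$, with the following property for every order $s$. If $K=K(N,\rho)\ge K_0$ and*

$$n\le cNK/\log^3K,$$

*then every level $\alpha$ test based on $n$ pairs has power at most $\alpha+CK^{-1/2}$ against some $P\in\mathcal A(N,\rho)$.*

When $K<K_0$, the sample size in Theorem 3.1(iii) is already within a logarithmic factor of $N$. The two theorems therefore determine the cost of not knowing the alternative, up to logarithms, at every strength of dependence. At $\rho=1$ the required sample size is $N^{3/2+o(1)}$.

In the proof of Theorem 3.2, the informed test uses only the set of thresholds at which dominance is violated. The theorem thus also limits what any method of selecting thresholds from the data can achieve. There is no conflict with Theorem 3.1(ii), which concerns neighborhoods of a fixed distribution.

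## 4. Relation to earlier tests

Take $s=p=1$ and $\mu=F_2$. Suppose that $F_2$ is continuous, that $\mathrm H_0$ holds with $\mu(B)>0$, and that Assumptions 1–4 of Beare and Clarke (2022) hold. Their condition on the copula then implies our Assumption 2. The proof of their Proposition 3.2(i) shows that their modified bootstrap critical value converges in probability to the $(1-\alpha)$-quantile of the limit distribution of the WMW statistic, which is $c(P)/\sqrt2$. By Theorem 3.1(ii), our test and theirs reach the same decision with probability tending to one, at $P$ and under all contiguous alternatives. Taking $s=2$ gives a second-order counterpart. It is built from integrated cdfs, whereas they suggest using Lorenz P-P curves.

Finite-sample tests for matched pairs have been available at a price. Randomization tests based on symmetry, such as those of Koning and Bekker (2019), need an assumption that equality of marginals does not supply. One can also apply a two-sample test to the $X^1$ values from half of the pairs and the $X^2$ values from the rest, but this discards the pairing and half of the data.

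The closest work on dominance is Arnold, Choe, Scarsini and Tsetlin (2026). They use predictable nonnegative bets on thresholds to obtain sequential tests that are valid under arbitrary dependence within pairs, and they prove power one. The inequality $\mathrm E\varphi_n\le\alpha$ rests on the same supermartingale argument. We know of no earlier finite-sample test of dominance that attains the local power in Theorem 3.1(ii), and of no counterpart to the rate in Theorems 3.1(iii) and 3.2.

For the mean of one bounded variable, Romano and Wolf (2000) reconciled finite-sample validity with asymptotic efficiency. Martinez-Taboada and Ramdas (2026) did so by betting on the derivative of a Gaussian rejection probability. Zhu and Duchi (2026) and Orabona (2026) use leave-one-out constructions, and the latter obtains exact size. Our setting has a continuum of inequalities, an unknown covariance kernel and an unknown set of binding constraints. The reading of Lindeberg's method as a hedging argument comes from Shafer and Vovk (2001).

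Three further ideas are borrowed. The projection in Lemma 6.5 is a quadratic analogue of the reverse information projection (Larsson, Ramdas and Ruf, 2025), and its use with Hellinger distance follows Le Cam (1973). Lemma 6.6 adapts the proof of Cheeger's inequality (Lawler and Sokal, 1988). The priors with matching moments in Section 6.5 follow Lepski, Nemirovski and Spokoiny (1999). Juditsky and Nemirovski (2002) and Blanchard, Carpentier and Gutzeit (2018) used such priors for positivity hypotheses in Gaussian models.

## 5. Final remarks

With matched pairs, exact inference on stochastic dominance requires no regularity conditions and no loss of local power. Strong dependence does have a cost: it widens the gap between a test that knows where dominance fails and a test that must find out. We have determined that gap up to logarithms.

Several matters remain open. The powers of the logarithm in our upper and lower bounds differ. Theorem 3.1(ii) covers integral statistics and not the Kolmogorov-Smirnov statistic. We have not treated independent samples of unequal size. The constants and tuning rates were chosen to keep the proofs short, and we have not studied power in small samples numerically. Since the level is exact for any admissible stakes, these choices can be tuned freely in such a study.

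## 6. Proofs

We write $\|h\|$ for the norm in $L^2(P)$, and $C$ for a constant that may change from line to line.

### 6.1. Exactness and bets on a single threshold

**Proof of Theorem 3.1(i).** Since $|f_x|\le1$, the cap in (1) keeps $M_i$ in $[0,1]$. Also

$$\mathrm E(M_i-M_{i-1}\mid\mathcal F_{i-1})=\sum_jb_{ij}\theta(x_{ij}).$$

This is nonpositive if $\theta\le0$, zero if $\theta\equiv0$, and nonnegative if $\theta\ge0$. Sum over $i$ and take expectations. ∎

**Lemma 6.1.** *Let $Y,Y_1,\dots,Y_k$ be iid with $|Y|\le1/12$.*

*(a) For $a\in[1,3]$ and $t>0$, each of the following events has probability at most $e^{-t}$:*

$$\sum_iq_a(Y_i)>k\,\mathrm Eq_{a-1}(Y)+t,\qquad\sum_iq_a(Y_i)<k\,\mathrm Eq_{a+1}(Y)-t.$$

*(b) If $M_0=\alpha$, $M_i=M_{i-1}+M_{i-1}(1-M_{i-1})Y_i$ and $\mathrm Eq_2(Y)>0$, then*

$$\mathrm EM_k\ge1-(1+1/\alpha)\exp\{-k\,\mathrm Eq_2(Y)/2\}.$$

**Proof.** Let $|y|\le1/12$ and $z=\pm q_a(y)$. Then $|z|\le\frac54|y|$, so $e^z\le1+z+0.6z^2\le1+z+y^2$. Hence $e^{q_a(y)}\le1+q_{a-1}(y)$ and $e^{-q_a(y)}\le1-q_{a+1}(y)$. Markov's inequality gives (a).

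For (b), the increment of $\log\{M/(1-M)\}$ at step $i$ is

$$\log\{1+(1-M_{i-1})Y_i\}-\log\{1-M_{i-1}Y_i\}\ge Y_i-Y_i^2=q_1(Y_i).$$

Apply (a) with $a=1$ and $t=k\,\mathrm Eq_2(Y)/2$. With probability at least $1-e^{-t}$ we get $1-M_k\le e^{-t}/\alpha$. ∎

Define

$$D=\sup\{\mathrm Eq_4(\lambda f_x):\ 0\le\lambda\le1/12,\ x\in\mathcal X\}.$$

Note that $D>0$ under $\mathrm H_1$.

**Lemma 6.2.** *Under $\mathrm H_0$, the rule of Section 3.1.1 is selected with probability at most $1/n$. For any $P$ with $mD>10\log n$,*

$$\mathrm E\varphi_n\ge1-2/n-(1+1/\alpha)n^{-3/2}.$$

**Proof.** The function $G(x)=\mathrm E\ell_x(X^1)+\mathrm E\ell_x(X^2)$ is nondecreasing with values in $[0,2]$. Partition $\mathcal X$ into at most $2n+1$ intervals according to the value of $\lfloor nG(x)\rfloor$. For each interval put $\bar f=\sup\ell_x(X^1)-\inf\ell_x(X^2)$, the extrema being over that interval. For $x$ in the interval, $f_x\le\bar f\le1$, and monotone convergence gives $\mathrm E(\bar f-f_x)\le1/n$.

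Apply Lemma 6.1(a) with $a=3$ and $t=\log(3n^3)$ to each of the at most $3n^2$ variables $\lambda\bar f$. On $[-1/12,1/12]$ the function $q_3$ is increasing and $|q_2'|\le4/3$. Also $\log(3n^3)+1\le5\log n$. So with probability at least $1-1/n$,

$$\sum_{\text{pilot}}q_3(\lambda f_x(Z_i))\le m\,\mathrm Eq_2(\lambda f_x)+5\log n\quad\text{for all }x\text{ and all }\lambda\text{ considered in (2)}.\tag{5}$$

Under $\mathrm H_0$ the expectation on the right is nonpositive, so (5) rules out (2).

Now suppose $mD>10\log n$. Rounding $\lambda$ to a value considered in (2) changes $m\,\mathrm Eq_4(\lambda f_x)$ by less than one. Hence some such $\lambda$ and some $x$ have $m\,\mathrm Eq_4(\lambda f_x)>9\log n$. By Lemma 6.1(a), this pair satisfies (2) with probability at least $1-1/n$.

If (5) also holds, then the selected pair has $r\,\mathrm Eq_2(\lambda f_x)>3\log n$. Apply Lemma 6.1(b) conditionally on $\mathcal F_0$. ∎

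### 6.2. Tracking the bootstrap

Call a function $\psi:\mathbb R^m\to[0,1]$ *$L$-smooth* if it is three times continuously differentiable and, for $i=1,2,3$, the absolute values of all its partial derivatives of order $i$ sum to at most $L^i$ at every point.

**Lemma 6.3.** *There is a universal $C_0\ge1$ such that every $\psi_{I,c}$ is $(C_0/\epsilon)$-smooth.*

**Proof.** Put $y=v/\epsilon$ and write $\psi_{I,c}=\chi(Q(y)^{1/p}-c/\epsilon)$, where

$$Q(y)=\frac1m\sum_{j\in I}w(y_j)^p+\frac{m-|I|}m\ge1.$$

We have $w\ge1$, and $w',w'',w'''$ are bounded. So the first three derivatives of $w^p$ are bounded by $Cw^{p-1}$. By Jensen's inequality, the absolute partial derivatives of $Q$ of any one order from one to three sum to at most $CQ^{1-1/p}$.

By the chain rule, a partial derivative of $Q^{1/p}$ is a sum of terms, each a constant times $Q^{1/p-l}$ times a product of $l\ge1$ partial derivatives of $Q$. Summed in absolute value over all indices, such terms are at most $CQ^{(1-l)/p}\le C$. Since $\chi$ has bounded derivatives, one more use of the chain rule completes the proof. ∎

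**Lemma 6.4.** *Let $\psi$ be an $\mathcal F_0$-measurable, $L$-smooth function. Define $u_i$ by (4), and put*

$$e_i=u_i(S_i)-u_0(0)-r^{-1/2}\sum_{l\le i}\nabla u_l(S_{l-1})\cdot\xi(Z_l').$$

*Then, for every $P$,*

$$\mathrm E\max_{i\le r}|e_i|\le\Delta:=L^2\sqrt{\frac{\log(2m)}m}+\frac{L^2}{\sqrt r}+\frac{L^3}{3\sqrt r}.$$

**Proof.** Each $u_i$ is an average of translates of $\psi$, so it is $L$-smooth. Let $\xi_i=\xi(Z_i')$, and let $\xi^*$ be the value of $\xi$ at a bootstrap pair. Interchanging the members of a pair changes the sign of $\xi$. Hence $\mathrm E^*\xi^*=0$, and $\hat\Sigma=\mathrm E^*\xi^*\xi^{*\top}$ is the pilot average of $\xi\xi^\top$. Let $\Sigma=\mathrm E(\xi_1\xi_1^\top\mid\mathcal F_0)$, which depends only on the grid.

We have

$$u_i(S_i)=u_i(S_{i-1}+r^{-1/2}\xi_i),\qquad u_{i-1}(S_{i-1})=\mathrm E^*u_i(S_{i-1}+r^{-1/2}\xi^*).$$

Expand both expressions about $S_{i-1}$. With $H_i=\nabla^2u_i(S_{i-1})$ and the entrywise inner product,

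$$e_i-e_{i-1}=\frac1{2r}\langle H_i,\xi_i\xi_i^\top-\Sigma\rangle+\frac1{2r}\langle H_i,\Sigma-\hat\Sigma\rangle+R_i,\qquad|R_i|\le\frac{L^3}{3r^{3/2}}.$$

The first terms are martingale differences with conditional variance at most $L^4/(4r^2)$. By Doob's inequality, the expected maximum of their absolute partial sums is at most $L^2/\sqrt r$.

The second terms contribute at most $\frac12L^2\max_{j,l}|\hat\Sigma_{jl}-\Sigma_{jl}|$ in total. Given the grid, each $\hat\Sigma_{jl}$ averages $m$ iid variables in $[-1,1]$. By Hoeffding's lemma the expected maximum is at most $\sqrt{2\log(2m^2)/m}\le2\sqrt{\log(2m)/m}$. Adding the remainders gives the bound. ∎

**Proof of Proposition 3.1.** Apply Lemma 6.4 to $\psi=\psi_{J,\tilde c}$ with $L=C_0/\epsilon$. Our choices of $m$ and $\epsilon$ give $\Delta\le Cn^{-1/5}$. We show that

$$\mathrm E|M_r^{\mathrm b}-\psi(S_r)|\le\tfrac32\delta+2\Delta/\delta,\tag{6}$$

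which implies the result. If $L/\sqrt r>\delta/2$, then $2\Delta/\delta>1$ and (6) is trivial. Otherwise the unscaled stakes at each step sum to at most $\delta/2$.

On the event $\max_i|e_i|\le\delta/2$, we claim that

$$M_i^{\mathrm b}=\delta+(1-2\delta)\{u_i(S_i)-e_i\}\quad\text{for all }i.$$

This holds at $i=0$ by (3). If it holds at $i-1$, then $M_{i-1}^{\mathrm b}\in[\delta/2,1-\delta/2]$. The stakes at step $i$ are then not scaled down, and the identity at $i$ follows from the definition of $e_i$.

Since $u_r=\psi$, on this event $|M_r^{\mathrm b}-\psi(S_r)|\le3\delta/2$. The complementary event has probability at most $2\Delta/\delta$. This proves (6). ∎

### 6.3. Behavior on the boundary of the null

In this subsection Assumption 2 holds. Let

$$W_n=\sqrt n\,\hat\theta,\qquad W'(x)=r^{-1/2}\sum_{i\le r}f_x(Z_i'),\qquad T'=\|W'_+\mathbb 1_B\|_p.$$

Hoeffding's inequality gives

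$$\mathrm P(W_n(x)>y)\le\exp\{-y^2/2-n\theta(x)^2/2\}\quad\text{for }y\ge0.\tag{7}$$

In particular $W_n(x)_+$ has moments of each order bounded uniformly in $n$ and $x$. The same is true of $W'(x)_+$.

**Proof of Lemma 2.1.** The central limit theorem in the separable Hilbert space $L^2(\mu)$ shows that $T'$ converges in distribution to $T$.

For $x\notin B$, (7) gives $\mathrm EW_n(x)_+^2\to0$. For $x\in B$,

$$\mathrm E\{W_n(x)-W'(x)\}^2\le2m/n+(1-\sqrt{r/n})^2\to0.$$

By dominated convergence and $\|\cdot\|_p\le\|\cdot\|_2$, it follows that $\|(W_n)_+\|_p-T'\to0$ in probability.

If $\mu$ is known, then $\hat T=\|(W_n)_+\|_p$. If $\mu=F_2$, then $\hat T^p-\|(W_n)_+\|_p^p=n^{-1}\sum_iY_i$, where

$$Y_i=W_n(X_i^2)_+^p-\int(W_n)_+^p\,\mathrm dF_2.$$

Define $\tilde Y_1,\tilde Y_2$ in the same way after deleting the first two summands from $W_n$. Given $Z_3,\dots,Z_n$, they are independent with mean zero. The deletion changes $W_n$ by at most $2/\sqrt n$. By the moment bounds, $\mathrm E(Y_i-\tilde Y_i)^2=O(1/n)$ and $\mathrm E\tilde Y_i^2=O(1)$ for $i=1,2$. Thus $\mathrm EY_1Y_2\to0$ and $\mathrm EY_1^2=O(1)$, and exchangeability gives $n^{-1}\sum_iY_i\to0$ in mean square. In both cases,

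$$\hat T-T'\to0\quad\text{in probability}.\tag{8}$$

It remains to examine the cdf of $T$. The events $\{\mathbb G\le0\ \mu\text{-a.e.}\}$ and $\{\mathbb G\ge0\ \mu\text{-a.e.}\}$ are equally probable. Their intersection has probability zero, because Assumption 2 makes $\mathbb G$ a nonzero Gaussian element. Hence $\mathrm P(T=0)\le1/2$.

Centered Gaussian measures are log-concave (Borell, 1974) and give positive mass to balls about zero. Since $g\mapsto\|g_+\|_p$ is convex, $\log\mathrm P(T\le y)$ is finite and concave in $y>0$, and so continuous. It is also nondecreasing with limit zero, so it is strictly increasing wherever it is negative. As $\alpha<1/2$, the lemma follows. ∎

**Proof of Theorem 3.1(ii).** Let $I_0=\{j:t_j\in B\}$ and $\phi_I(v)=\{m^{-1}\sum_{j\in I}(v_j)_+^p\}^{1/p}$. Since $y_+\le w(y)\le y_++2$, we have $\phi_I\le\tilde\phi_I\le\phi_I+2\epsilon$.

*Step 1: the statistic.* Given the main sample, $\phi_{I_0}(S_r)^p$ is an average of $m$ iid terms with mean $(T')^p$. The moment bounds give $\phi_{I_0}(S_r)-T'\to0$ in probability.

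Let $V$ be either $S_r$ or $S_r^*$. Given $\mathcal F_0$, each coordinate of $V$ has nonpositive mean and variance at most one, so $\mathrm E\{(V_j)_+^p\mid\mathcal F_0\}\le1$. By the triangle inequality,

$$\mathrm E|\phi_J(V)-\phi_{I_0}(V)|^p\le\mathrm E|J\triangle I_0|/m.$$

For each fixed threshold, the probability that the pilot sample misclassifies it tends to zero by Chebyshev's inequality. The right side therefore tends to zero by dominated convergence. We conclude that each of

$$\tilde\phi_{I_0}(S_r)-T',\qquad\tilde\phi_J(S_r)-T',\qquad\tilde\phi_J(S_r^*)-\tilde\phi_{I_0}(S_r^*)\tag{9}$$

tends to zero in probability.

*Step 2: the critical value.* Fix $y>0$ and apply Lemma 6.4 to $\psi_{I_0,y}$. This function depends only on coordinates at which $\theta(t_j)=0$. So the sum in the definition of $e_r$ has mean zero given $\mathcal F_0$, and

$$\mathrm E\bigl|\mathrm E\{\psi_{I_0,y}(S_r)\mid\mathcal F_0\}-\mathrm E^*\psi_{I_0,y}(S_r^*)\bigr|\le\Delta\to0.$$

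By (9), and since $T$ has no atom at $y$, we have $\mathrm E|\psi_{I_0,y}(S_r)-\mathbb 1(T'>y)|\to0$. The variable $T'$ is independent of $\mathcal F_0$. Therefore $\mathrm E^*\psi_{I_0,y}(S_r^*)\to\mathrm P(T>y)$ in probability.

For $0<y'<y$,

$$\psi_{J,y}\le\psi_{I_0,y'}+\mathbb 1(|\tilde\phi_J-\tilde\phi_{I_0}|>y-y'),$$

and a symmetric lower bound holds for $y'>y$. Use (9) and let $y'\to y$. This gives $\mathrm E^*\psi_{J,y}(S_r^*)\to\mathrm P(T>y)$ in probability. The left side is decreasing in $y$, and the right side of (3) tends to $\alpha$. By Lemma 2.1, $\tilde c\to c(P)$ in probability.

*Step 3: the decision.* By (8), (9) and Step 2,

$$\tilde\phi_J(S_r)-\tilde c=\hat T-c(P)+o_{\mathrm P}(1).$$

The limit distribution of this variable has no atom at zero, and $\epsilon\to0$. Hence $\psi_{J,\tilde c}(S_r)-\mathbb 1(\hat T>c(P))\to0$ in probability. By Proposition 3.1 and Lemma 6.2, the same holds with $\varphi_n$ in place of $\psi_{J,\tilde c}(S_r)$. Contiguity carries this convergence over to $P_n$, and boundedness gives convergence in mean. ∎

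### 6.4. The sample size required by the test

Let $\mathcal U$ be the convex set of finite sums $h=\sum_j\beta_jf_{x_j}$ with $\beta_j\ge0$ and $\sum_j\beta_j\le1$. Let $h^\circ$ be the projection in $L^2(P)$ of the constant function $1$ onto the closure of $\mathcal U$. We may take $|h^\circ|\le1$. Put $\Lambda=\mathrm Eh^\circ$.

**Lemma 6.5.** *Suppose that $\mathrm H_1$ is true.*

*(a) There is $C_1\ge1$, depending only on $\alpha$ and $\gamma$, such that $N(P)\le C_1/\mathrm Eh$ for every $h\in\mathcal U$ with $0<\|h\|^2\le\mathrm Eh$.*

*(b) We have $0<\|h^\circ\|^2\le\Lambda$ and $N(P)\ge(\gamma-\alpha)^2/(3\Lambda)$.*

**Proof.** For (a), use the wealth process of Lemma 6.1(b) with $Y_i=h(Z_i)/12$. Its stakes obey (1), so it is a level $\alpha$ test. Also $\mathrm Eq_2(Y)\ge5\,\mathrm Eh/72$. The bound follows.

For (b), the variational inequality for the projection reads

$$\mathrm E(1-h^\circ)h\le\omega:=\Lambda-\|h^\circ\|^2\quad\text{for all }h\in\mathcal U.\tag{10}$$

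Taking $h=0$ gives $\omega\ge0$. If $h^\circ=0$, then (10) gives $\theta\le0$, which contradicts $\mathrm H_1$. This proves the first claim.

We next construct a null distribution close to $P$. Choose $R>0$ so that the square $E=(\mathcal X\cap[-R,R])^2$ has $P(E^c)\le\Lambda/2$. Let $\tilde Q$ be the measure $(1-h^\circ)\mathbb 1_EP$ plus an atom of mass $\omega+\Lambda$ at a point $z_0$ chosen below. By (10),

$$\int_E(1-h^\circ)f_x\,\mathrm dP\le\omega+\Lambda\quad\text{for every }x.\tag{11}$$

If $s=1$, take $z_0=(R+1,-R-1)$. For $|x|\le R$ we have $f_x(z_0)=-1$. For other $x$, the integral in (11) vanishes and $f_x(z_0)\le0$.

If $s\ge2$, take $z_0=(R',0)$ with $R'=2(s-1)R/(\omega+\Lambda)$. For $x\le R'$ we have $f_x(z_0)=-1$. For $x>R'$ we have $f_x(z_0)\le-R'/x$, while $|f_x|\le(s-1)R/x$ on $E$. The integral in (11) is then at most $2(s-1)R/x=(\omega+\Lambda)R'/x$.

In every case $\int f_x\,\mathrm d\tilde Q\le0$ for all $x$. So the normalization $Q$ of $\tilde Q$ satisfies $\mathrm H_0$.

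Since $|1-\sqrt{1-y}|\le|y|$ for $y\le1$,

$$\int\bigl(\sqrt{\mathrm dP}-\sqrt{\mathrm d\tilde Q}\bigr)^2\le\|h^\circ\|^2+\Lambda/2+(\omega+\Lambda)\le3\Lambda.$$

Let $a=\int\sqrt{\mathrm dP\,\mathrm dQ}$. Then $1-a^2$ is the squared distance from $\sqrt{\mathrm dP}$ to the line spanned by $\sqrt{\mathrm dQ}$, so $1-a^2\le3\Lambda$. The total variation distance between $P^k$ and $Q^k$ is at most $\sqrt{1-a^{2k}}\le\sqrt{3k\Lambda}$. At $k=N(P)$ this distance is at least $\gamma-\alpha$. ∎

The next lemma is where dependence within pairs enters.

**Lemma 6.6.** *Suppose that $\rho(P)\le\rho$. For $h=\sum_j\beta_jf_{x_j}\in\mathcal U$ and $\tau>0$,*

$$\Bigl(\sum_j\beta_j\|f_{x_j}\|\Bigr)^2\le\min\Bigl\{\|h\|,\ 2\|h\|\Bigl(\frac{2\|h\|}{\sqrt{1-\rho}}+\tau\Bigr)\log\Bigl(1+\frac1\tau\Bigr)\Bigr\},$$

*where the second entry is omitted if $\rho=1$.*

**Proof.** We have $\ell_x(y)=\pi_x([y,\infty))$ for a probability measure $\pi_x$. It is the unit mass at $x$ if $s=1$, and the distribution of $x$ times a $\mathrm{Beta}(1,s-1)$ variable if $s\ge2$. Put

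$$\pi=\sum_j\beta_j\pi_{x_j},\qquad g(y)=\pi([y,\infty)),\qquad Y_i=g(X^i)\in[0,1].$$

Then $h=Y_1-Y_2$. Let $V(y)$ be the probability that exactly one of $X^1,X^2$ is at most $y$. Minkowski's inequality gives $\|f_x\|\le\int\sqrt V\,\mathrm d\pi_x$.

For $0<t<\pi(\mathbb R)$ put $y(t)=\sup\{y:g(y)\ge t\}$. Since $g$ is nonincreasing and left-continuous, $y\le y(t)$ if and only if $g(y)\ge t$. So $y(\cdot)$ carries Lebesgue measure to $\pi$, and

$$\sum_j\beta_j\|f_{x_j}\|\le\int\sqrt V\,\mathrm d\pi=\int_0^1\sqrt{v(t)}\,\mathrm dt,\qquad v(t)=\mathrm P(Y_1\wedge Y_2<t\le Y_1\vee Y_2).$$

The first bound follows from $(\int\sqrt v)^2\le\int v=\mathrm E|h|\le\|h\|$.

For the second, apply the Cauchy-Schwarz inequality with the weight $b(t)=|t-\mathrm EY_1|+\tau$. We have $\int_0^1\mathrm dt/b(t)\le2\log(1+1/\tau)$. If $t$ lies between $Y_1$ and $Y_2$, then $b(t)\le|Y_1-\mathrm EY_1|+|h|+\tau$. Hence

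$$\int_0^1v(t)b(t)\,\mathrm dt\le\|h\|\{\mathrm{sd}(Y_1)+\|h\|+\tau\}.$$

Finally, $\|h\|^2\ge\mathrm{Var}(Y_1-Y_2)\ge(1-\rho)\mathrm{Var}(Y_1)$. ∎

**Proof of Theorem 3.1(iii).** Consistency follows from Lemma 6.2, because $D>0$ under $\mathrm H_1$.

Now let $P\in\mathcal A(N,\rho)$. By the definition of $D$, we have $\theta(x)\le D/\lambda+4\lambda\|f_x\|^2$ for $0<\lambda\le1/12$. Taking $\lambda=\min\{1/12,\sqrt D/(2\|f_x\|)\}$ gives

$$\theta(x)\le12D+4\sqrt D\,\|f_x\|.$$

Therefore $\mathrm Eh\le12D+4\sqrt D\sum_j\beta_j\|f_{x_j}\|$ for every $h\in\mathcal U$. Apply Lemma 6.6 with $\tau=\sqrt\Lambda$, let $h\to h^\circ$ in $L^2(P)$, and use $\|h^\circ\|^2\le\Lambda$. This yields

$$\Lambda\le12D+4\sqrt{D\,\Xi},\qquad\Xi=\min\Bigl\{\sqrt\Lambda,\ \frac{6\Lambda\log(1+\Lambda^{-1/2})}{\sqrt{1-\rho}}\Bigr\}.$$

Thus $1/D\le\max\{24/\Lambda,\ 64\,\Xi/\Lambda^2\}$. Lemma 6.5(b) gives $1/\Lambda\le CN$, and so

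$$1/D\le CNK\log N.$$

Recall that $m\ge n/(6\log n)$ and $1\le K\le\sqrt N$. For a sufficiently large $C'$ depending only on $\alpha$ and $\gamma$, the condition $n\ge C'NK\log^3N$ implies $mD>10\log n$. It also makes the bound in Lemma 6.2 at least $\gamma$. ∎

### 6.5. The lower bound

**Proof of Theorem 3.2.** With $C_1$ from Lemma 6.5(a), set

$$\zeta=\Bigl(\frac{13C_1}N\Bigr)^{1/2},\qquad k=\Bigl\lfloor\min\Bigl\{\frac1\zeta,\frac1{\sqrt{8(1-\rho)}}\Bigr\}\Bigr\rfloor,\qquad d=\lceil\log k\rceil,\qquad\eta=d^2\zeta.$$

If $K_0$ is large enough, then $k\ge3$, $K/C\le k\le K$ and $\eta\le d^2/k\le1/2$.

*Step 1: a family of distributions.* Let $\vartheta\in[-\eta,\eta]^k$. To generate a pair from $P_\vartheta$, first draw a cell $j$ uniformly from $\{1,\dots,k\}$. Then draw a pair of levels equal to

$$(j,j),\quad(j+1,j+1),\quad(j,j+1),\quad(j+1,j)$$

with respective probabilities $\frac14,\ \frac14,\ \frac{1+\vartheta_j}4,\ \frac{1-\vartheta_j}4$. Convert each level $l$ to the outcome $A^{2l}U$, using independent uniform variables $U$ on $[1,2]$. The constant $A>2$ is chosen in Step 3. Both marginals are continuous.

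Write $\bar\ell_x(l)=\mathrm E\ell_x(A^{2l}U)$, which is nonincreasing in $l$. Then

$$\theta(x)=\frac1{2k}\sum_{j=1}^k\vartheta_j\{\bar\ell_x(j)-\bar\ell_x(j+1)\}.$$

So $P_\vartheta$ satisfies $\mathrm H_0$ whenever all $\vartheta_j\le0$.

We next bound the maximal correlation. The independent variables $U$ cannot increase it. So let $g_1$ and $g_2$ be functions of the first and second level, each with mean zero and variance one. The range of $g_1$ has length at least two. The level pairs $(j,j)$ and $(j+1,j)$ each have probability at least $1/(8k)$. Hence

$$2-2\,\mathrm Eg_1g_2=\mathrm E(g_1-g_2)^2\ge\frac1{16k}\sum_{j=1}^k\{g_1(j+1)-g_1(j)\}^2\ge\frac1{4k^2}.$$

Thus $\rho(P_\vartheta)\le1-1/(8k^2)\le\rho$.

*Step 2: two priors with matching moments.* Consider the nodes $y_i=\{\cos(i\pi/d)-1\}/2\in[-1,0]$, $i=0,\dots,d$. Let $\kappa_i$ be the Lagrange weights such that $f(d^{-2})=\sum_i\kappa_if(y_i)$ for every polynomial $f$ of degree at most $d$. They sum to one, and $\kappa_i$ has sign $(-1)^i$.

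The Chebyshev polynomial $\mathsf T_d$ satisfies $\mathsf T_d(1+2y_i)=(-1)^i$, so

$$\sum_i|\kappa_i|=\mathsf T_d(1+2d^{-2})\le\cosh2<4.$$

Let $\kappa_i^+$ and $\kappa_i^-$ be the positive and negative parts of $\kappa_i$. Then $W=\sum_i\kappa_i^+=1+\sum_i\kappa_i^-<5/2$.

Let $\nu_0$ put mass $\kappa_i^+/W$ at each $\eta y_i$. Let $\nu_1$ put mass $\kappa_i^-/W$ at each $\eta y_i$, and mass $1/W>2/5$ at $\zeta=\eta d^{-2}$. These probability measures have the same first $d$ moments, and $\nu_0$ is supported on $[-\eta,0]$.

*Step 3: the informed test needs at most $N$ pairs.* Draw $\vartheta$ from $\nu_1^k$ and put $I=\{j:\vartheta_j=\zeta\}$. By Hoeffding's inequality, $|I|\ge k/3$ with probability at least $1-e^{-k/113}$. On this event define

$$h=\frac\zeta2\sum_{j\in I}f_{x_j},\qquad x_j=A^{2j+1}.$$

Since $k\zeta\le1$, we have $h\in\mathcal U$.

Let $h_0$ equal $\zeta/2$ at the level pairs $(j,j+1)$ with $j\in I$, equal $-\zeta/2$ at the pairs $(j+1,j)$ with $j\in I$, and vanish otherwise. Then $|h-h_0|\le2(s-1)/A$, and

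$$\mathrm Eh_0=\frac{\zeta^2|I|}{4k}\ge\frac{\zeta^2}{12},\qquad\mathrm Eh_0^2=\frac12\,\mathrm Eh_0.$$

Choose $A$, depending only on $s$ and $\zeta$, so large that $\mathrm Eh\ge\zeta^2/13$ and $\mathrm Eh^2\le\mathrm Eh$. Then $P_\vartheta$ satisfies $\mathrm H_1$, and Lemma 6.5(a) gives $N(P_\vartheta)\le13C_1/\zeta^2=N$. Hence $P_\vartheta\in\mathcal A(N,\rho)$.

*Step 4: the two mixtures are close.* We bound the total variation distance between the mixtures of $P_\vartheta^n$ under $\nu_0^k$ and $\nu_1^k$. Revealing the cell of each pair can only increase this distance.

The cells, the identity of the pairs with unequal levels, the levels of the other pairs, and the variables $U$ have a joint distribution that does not depend on $\vartheta$. Condition on them. What remains is a sign for each pair with unequal levels. Cell $j$ contains $n_j$ such signs, where $n_j$ is binomial with parameters $n$ and $1/(2k)$. Different cells are conditionally independent under both mixtures.

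Under a prior $\nu$, the signs $\sigma_i$ in cell $j$ have density

$$\int\prod_i(1+u\sigma_i)\,\mathrm d\nu(u)=\sum_{\mathcal S}\Bigl(\int u^{|\mathcal S|}\,\mathrm d\nu(u)\Bigr)\prod_{i\in\mathcal S}\sigma_i$$

with respect to the uniform distribution, the sum being over subsets $\mathcal S$ of these signs. The products $\prod_{i\in\mathcal S}\sigma_i$ are orthonormal. Moments of $\nu_0$ and $\nu_1$ of order $l\le d$ agree, and those of order $l>d$ differ by at most $2\eta^l$. So the conditional total variation distance in cell $j$ is at most $\{\sum_{l>d}\binom{n_j}l\eta^{2l}\}^{1/2}$.

Sum over cells, and use Jensen's inequality with $\mathrm E\binom{n_j}l\le\{n/(2k)\}^l/l!$. The distance between the mixtures is at most

$$k\Bigl\{\sum_{l>d}\frac1{l!}\Bigl(\frac{n\eta^2}{2k}\Bigr)^l\Bigr\}^{1/2}.$$

For a small enough constant $c$, the hypothesis $n\le cNK/\log^3K$ implies $n\le2e^{-4}k/(d^3\zeta^2)$, that is, $n\eta^2/(2k)\le e^{-4}d$. Since $l!\ge(d/e)^l$ for $l>d$, the sum is at most $\sum_{l>d}e^{-3l}\le k^{-3}$. The distance is therefore at most $k^{-1/2}$.

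*Step 5: conclusion.* A level $\alpha$ test has average rejection probability at most $\alpha$ under $\nu_0^k$. By Step 4, its average rejection probability under $\nu_1^k$ is at most $\alpha+k^{-1/2}$. By Step 3, there is some $P_\vartheta\in\mathcal A(N,\rho)$ at which its power is at most

$$\frac{\alpha+k^{-1/2}}{1-e^{-k/113}}\le\alpha+CK^{-1/2}.\qquad∎$$
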